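\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Pw}{{\mathcal P}}
\newcommand{\Prob}{{\operatorname{\mathsf{Prob}}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A note on explicitly small filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve Talagrand's problem about filters with property $B_p$, and find
all product measures for which the answer is positive.
\end{abstract}
\maketitle

\section{Introduction.}
Subsets of $\omega$ will be identified with points of $2^\omega$. For
$0<p<1$ let $\mu_p$ be the product measure under which each integer
belongs to $X$ with probability $p$. All filters are proper and contain the
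cofinite sets. By the zero-one law, a $\mu_p$-measurable filter is
$\mu_p$-null.

Bartoszy\'nski proved (\cite{Bar92}, see also \cite{Tal13}) that a filter
$\F$ is $\mu_{1/2}$-null exactly when there are consecutive intervals $I_n$
and sets $J_n\subseteq\Pw(I_n)$ such that
\begin{enumerate}
\item $\sum_n |J_n|\,2^{-|I_n|}<\infty$,
\item for every $X\in\F$ there are infinitely many $n$ with
$X\cap I_n\in J_n$.
\end{enumerate}
In the terminology of \cite{BS}, null filters are small$^\star$. This is a
special feature of filters, since Bartoszy\'nski and Shelah \cite{BS}
constructed a null set that is not small.

The theorem does not describe the tests $J_n$, and it is tied to one
measure. The next definition asks for tests of the simplest kind, namely
that $X$ contain a given finite set. The idea comes from \cite{Bar92} and
the name $B_p$ from \cite{Tal13}.

\begin{definition}
A {\em weight} is a function $w:\omega\to(0,\infty)$. We write
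$w(S)=\sum_{i\in S}w(i)$. For a family $\G$ of finite sets let
$$\|\G\|_w=\sum_{S\in\G}e^{-w(S)},\qquad
\langle\G\rangle=\{X\subseteq\omega: S\subseteq X
\text{ for infinitely many }S\in\G\}.$$
\begin{enumerate}
\item A set $\F\subseteq2^\omega$ has {\em property $B(w)$} if
$\F\subseteq\langle\G\rangle$ for some $\G$ with $\|\G\|_w<\infty$.
\item {\em Property $B_p$} is $B(w)$ for the constant weight
$w=\log(1/p)$. In this case the requirement on $\G$ is
$\sum_{S\in\G}p^{|S|}<\infty$.
\end{enumerate}
\end{definition}

A weight corresponds to the product measure with probabilities
$e^{-w(i)}$, and $B(w)$ says that a first moment computation shows $\F$ to
be null for this measure. Clearly $B(w)$ implies $B(w')$ for $w'\geq w$, so
$B_p$ becomes stronger as $p$ grows. For arbitrary sets it does depend on
$p$: the collection of sets of asymptotic density $1/2$ has $B_{1/10}$ but
not $B_{1/2}$. For filters the following is known:
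\begin{enumerate}
\item a filter that is $\mu_p$-null for one $p$ is $\mu_p$-null for every
$p$, \cite{Tal80},
\item under CH there is a null filter without property $B_{1/2}$
(Talagrand, see \cite[Theorem 2.8]{Bar92} and \cite{Tal13}).
\end{enumerate}

Talagrand \cite{Tal13} asked whether a filter that has property $B_p$ for
one $p$ must have it for every $p$. We show that it must, and we decide the
corresponding question for every product measure.

\begin{theorem}\label{main}
For a weight $w$ the following are equivalent:
\begin{enumerate}
\item $\sum\{w(i): w(i)<c\}<\infty$ for some $c>0$,
\item every filter with $B(w)$ has $B(\eps w)$ for all $\eps>0$,
\item every $F_\sigma$ filter with $B(w)$ has $B(\eps w)$ for all $\eps>0$.
\end{enumerate}
In particular, a filter with property $B_p$ for one $0<p<1$ has property
$B_p$ for all $0<p<1$.
\end{theorem}

So the properties $B_p$ define a single class of filters, which we call
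{\em explicitly small}. Theorem \ref{equiv} characterizes this class by
independent tests on intervals and by power series with nonnegative
coefficients. Theorem \ref{borel} removes CH from Talagrand's example: in
ZFC there is an $F_\sigma$ filter that is not explicitly small.

The closest earlier work concerns Talagrand's conjecture \cite{Tal10} that
a fractional cover of a family of finite sets can be replaced by an
ordinary cover, at the price of dividing $p$ by a constant. After partial
results, among them \cite{Park} and \cite{FW}, the conjecture was proved in
\cite{OAI}. A comparison that divides $p$ by a large constant cannot produce
covers for $p$ close to $1$, which is what the problem on filters requires.
We do not use these results, and instead prove the comparison we need by a
coding argument. It borrows the idea of asking about points of large degree
from Kleitman and Winston \cite{KW}, and the use of relative entropy as a
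potential from the method of multiplicative weights \cite{LW}.

\section{Preliminaries}

Logarithms are natural. We collect here the simple facts that will be used
later. The first is the decomposition of \cite{Bar88} into two interlaced
systems of intervals, applied to tests that are increasing.

\begin{lemma}\label{intervals}
Suppose that a filter $\F$ has property $B_p$. Then there are consecutive
intervals $I_n$ and families $\G_n\subseteq\Pw(I_n)$ such that
\begin{enumerate}
\item $\sum_n\sum_{S\in\G_n}p^{|S|}<\infty$,
\item every $X\in\F$ contains a member of $\G_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\G$ witness $B_p$. Choose $0=k_0<k_1<\dots$ so that
$$\sum\{p^{|S|}:S\in\G,\ S\not\subseteq k_{n+1}\}\leq2^{-n}p^{k_n},$$
and put
$${\mathcal H}_n=\{S\setminus k_n: S\in\G,\ S\subseteq k_{n+2},\
S\not\subseteq k_{n+1}\}\subseteq\Pw([k_n,k_{n+2})).$$
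Then $\sum_{S\in{\mathcal H}_n}p^{|S|}\leq2^{-n}$, and every $X\in\F$
contains a member of ${\mathcal H}_n$ for infinitely many $n$. If some
$X\in\F$ did so for only finitely many even $n$, and some $Y\in\F$ for only
finitely many odd $n$, then $X\cap Y$ would contradict this. Hence one
parity works for all of $\F$. The intervals $[k_n,k_{n+2})$ with $n$ of
this parity are consecutive.
\end{proof}

Points of finite total weight can be ignored.

\begin{lemma}\label{light}
Suppose that $w(L)<\infty$ and $\|\G\|_w<\infty$, and let
$\G'=\{S\setminus L:S\in\G\}$. Then $\|\G'\|_w<\infty$ and
$\langle\G\rangle\subseteq\langle\G'\rangle$.
\end{lemma}
\begin{proof}
We have $e^{-w(S\setminus L)}\leq e^{w(L)}e^{-w(S)}$. This gives the first
claim. It also shows that the map $S\mapsto S\setminus L$ is finite-to-one
on $\G$, which gives the second.
\end{proof}

Let $\Omega$ be a finite set, and let $\pi,\sigma$ be probability measures
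on $\Pw(\Omega)$ such that the support of $\sigma$ contains that of $\pi$.
Their relative entropy
$$D(\pi\|\sigma)=\sum_S\pi(S)\log\frac{\pi(S)}{\sigma(S)}$$
is nonnegative by Jensen's inequality. To {\em tilt $\sigma$ at
$i\in\Omega$ by $u>0$} means to multiply $\sigma(S)$ by $u$ for all
$S\ni i$ and then normalize. Tilting does not change the support.

\begin{lemma}\label{tilt}
Let $p=\pi\{S:i\in S\}$ and $r=\sigma\{S:i\in S\}$, and let $\sigma'$ be
$\sigma$ tilted at $i$ by $u$. Then
$$D(\pi\|\sigma)-D(\pi\|\sigma')\geq p\log u-r(u-1).$$
\end{lemma}
\begin{proof}
The normalizing constant is $1+r(u-1)$, so the left side equals
$p\log u-\log(1+r(u-1))$.
\end{proof}

Finally we recall Harris's inequality.

\begin{theorem}[\cite{Har}]\label{harris}
If $\mu$ is a product measure on the subsets of a finite set and the
families $A_1,\dots,A_m$ are closed under supersets, then
$\mu(\bigcap_jA_j)\geq\prod_j\mu(A_j)$.
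\end{theorem}

\section{One weight versus its multiples}

This section contains the proof of Theorem \ref{main}. We begin with the
positive half, in a form that allows the tests to have coefficients.

\begin{theorem}\label{positive}
Let $\F$ be a filter, let $w$ be a weight, and suppose that $w\geq1$ on a
set $E\subseteq\omega$. Suppose that $g:[E]^{<\omega}\to[0,\infty)$ and a
real number $a$ satisfy
\begin{enumerate}
\item $\sum_Sg(S)e^{-aw(S)}<\infty$,
\item $\sum_{S\subseteq X}g(S)=\infty$ for every $X\in\F$.
\end{enumerate}
Then $\F$ has property $B(\eps w)$ for every $\eps>0$.
\end{theorem}

\begin{proof}
The finite part of the argument is this:

\begin{lemma}\label{code}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\Omega$ be finite, let $w:\Omega\to[1,\infty)$, let $\nu$ be a probability
measure on $\Pw(\Omega)$ and let $M\geq1$. Then there is
$\T\subseteq\Pw(\Omega)$ with $\|\T\|_{\eps w}\leq5/M$ such that every
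$X\subseteq\Omega$ satisfying
$$\sum_{S\subseteq X}\nu(S)e^{\delta w(S)}\geq M$$
contains a member of $\T$.
\end{lemma}

\begin{proof}
We describe a random process, independent of $X$, that builds a set $T$.
The family $\T$ will consist of the sets that the process reaches with
probability much larger than $e^{-\eps w(T)}$.

Choose $0<\delta<1/2$ so small that for $K=16\log(1/\delta)$ we have
$$(10K+2)\delta\leq\eps.$$
Note that $K>11$.

The state of the process is a pair $(\sigma,T)$, initially
$(\nu,\emptyset)$. The process runs in rounds $j=0,1,\dots$. In round $j$
we put $t=t_j=2^{-j}$ and visit, once each and in a fixed order, the points
$i\in\Omega$ that are not yet in $T$. At a visit we compute
$r=\sigma\{S:i\in S\}$ for the current $\sigma$, put $\rho=r/t$, and draw
an answer as follows.
\begin{enumerate}
\item[(A)] Suppose that $\rho\geq1/8$. With probability $1-\delta$ the
answer is {\em yes}, and we add $i$ to $T$. Otherwise it is {\em no}, and
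we tilt $\sigma$ at $i$ by $1/2$.
\item[(B)] Suppose that $\rho<1/8$. With probability $\delta\rho^2$ the
answer is {\em yes}, and we add $i$ to $T$ and tilt $\sigma$ at $i$ by
$1/\rho$. Otherwise it is {\em no}, and we tilt $\sigma$ at $i$ by
$1-\delta\rho$.
\end{enumerate}
A {\em $j$-history} is a sequence $h$ of answers for the rounds $0,\dots,j$
whose probability $P(h)$ is positive. It determines the set $T(h)$ at the
end of round $j$. Let $\T$ consist of all sets $T(h)$ such that, for some
$j$, $h$ is a $j$-history and
\begin{equation}\label{good}
e^{-\eps w(T(h))}\leq \frac{e^{1-j}}{M}\,P(h).
\end{equation}
For each $j$ the probabilities of the $j$-histories add up to $1$.
Therefore
$$\|\T\|_{\eps w}\leq\frac1M\sum_{j\geq0}e^{1-j}\leq\frac5M.$$

Now fix $X$ as in the statement, and let
$Z=\sum_{S\subseteq X}\nu(S)e^{\delta w(S)}$. Define a probability measure
$\pi$ by $\pi(S)=\nu(S)e^{\delta w(S)}/Z$ for $S\subseteq X$, and
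$\pi(S)=0$ otherwise. Put
$$p_i=\pi\{S:i\in S\},\qquad W=\sum_ip_iw(i).$$
Then $p_i=0$ for $i\notin X$, and
\begin{equation}\label{entropy}
D(\pi\|\nu)=\delta W-\log Z\leq\delta W-\log M.
\end{equation}

We follow one particular run of the process. In case (A) we answer yes
exactly when $i\in X$. In case (B) we answer yes exactly when $p_i\geq t$.
Each of these answers has positive probability: $\sigma$ always has the
same support as $\nu$, so $p_i>0$ implies $r>0$.

Let $T_j$ be the value of $T$ at the end of round $j$, and let
$T_{-1}=\emptyset$. Clearly $T_j\subseteq X$. Put
$$V=\sum_{j\geq0}t_j\,w(T_j\setminus T_{j-1})<\infty.$$
If $p_i>0$ and $j$ is least with $t_j\leq p_i$, then $i\in T_j$ and
$t_j\geq p_i/2$. Hence
\begin{equation}\label{WV}
W\leq2V.
\end{equation}

Consider a single visit, and write $p=p_i$. Its {\em cost} $\ell$ is minus
the logarithm of the probability of our answer. Its {\em gain} $\gamma$ is
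the decrease of $D(\pi\|\sigma)$, which may be negative. We compare the two
using Lemma \ref{tilt} and the inequality $-\log(1-x)\leq2x$ for
$0\leq x\leq1/2$.

\medskip
{\sc Case 1} (A), yes. Here $\gamma=0$ and $\ell\leq2\delta$, so
$t\ell\leq K\gamma+2\delta t$.

\medskip
{\sc Case 2} (A), no. Here $p=0$, so $\gamma\geq r/2\geq t/16$. Thus
$t\ell=t\log(1/\delta)\leq K\gamma$.

\medskip
{\sc Case 3} (B), yes. Here $p\geq t$ and $\log(1/\rho)>2$, so
$$\gamma\geq t\bigl(\log(1/\rho)-1\bigr)\geq\frac t2\log(1/\rho)\geq t.$$
It follows that
$$t\ell=t\log(1/\delta)+2t\log(1/\rho)\leq
\bigl(\log(1/\delta)+4\bigr)\gamma\leq K\gamma.$$

\medskip
{\sc Case 4} (B), no. Here $p<t$. We have
$\gamma\geq\delta\rho(r-2p)$ and $t\ell\leq2\delta\rho^2t=2\delta\rho r$.
Maximizing a quadratic function of $r$ we obtain
$$t\ell-K\gamma\leq\frac\delta t\,r\bigl(2Kp-(K-2)r\bigr)
\leq\frac{\delta K^2p^2}{(K-2)t}\leq2K\delta\,\frac{p^2}t.$$

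\medskip
We add these estimates over all visits in the rounds $0,\dots,J$. The gains
telescope to at most $D(\pi\|\nu)$. Since $w\geq1$, the terms $2\delta t$
from Case 1 contribute at most $2\delta V$. A point $i$ is visited at most
once in a round, and
$$\sum_{j:\,t_j>p_i}\frac{p_i^2}{t_j}\leq2p_i.$$
So the terms from Case 4 contribute at most
$4K\delta\sum_ip_i\leq4K\delta W$.

Let $\ell_j$ be the total cost of round $j$. Using \eqref{entropy} and
\eqref{WV} and letting $J\to\infty$, we get
\begin{equation}\label{total}
\begin{split}
\sum_{j\geq0}t_j\ell_j&\leq K(\delta W-\log M)+4K\delta W+2\delta V\\
&\leq(10K+2)\delta V-\log M\leq\eps V-\log M.
\end{split}
\end{equation}

Let $h_j$ be the $j$-history of our run and let
$L_j=\ell_0+\dots+\ell_j=-\log P(h_j)$. Since $\sum_{j\geq k}t_j=2t_k$,
$$\sum_jt_jL_j=2\sum_jt_j\ell_j\qquad\text{and}\qquad
\sum_jt_jw(T_j)=2V.$$
Also $\sum_jt_j=\sum_jjt_j=2$. Hence \eqref{total} gives
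$$\sum_{j\geq0}t_j\bigl(\eps w(T_j)-L_j-j+1-\log M\bigr)\geq0.$$
Some term of this sum is nonnegative. For the corresponding $j$ the history
$h_j$ satisfies \eqref{good}, so $T_j$ is a member of $\T$ contained in
$X$.
\end{proof}

We return to the theorem. Suppose that $\F$ does not have property
$B(\eps w)$, and let $\delta$ be given by Lemma \ref{code}. We show that if
$(g,a)$ satisfies (1) and (2), then so does $(g',a-\delta)$ for some $g'$.

By (2) the support of $g$ is infinite. By (1) we can split it into nonempty
finite families $\G_0,\G_1,\dots$ such that
$$m_n=\sum_{S\in\G_n}g(S)e^{-aw(S)}\leq4^{-n}\qquad\text{for }n\geq1.$$
For $n\geq1$ apply Lemma \ref{code} with $\Omega=\bigcup\G_n$, with
$\nu(S)=g(S)e^{-aw(S)}/m_n$ for $S\in\G_n$, and with $M=2^n$. We obtain a
family $\T_n$ with $\|\T_n\|_{\eps w}\leq5\cdot2^{-n}$.

The family $\T=\bigcup_n\T_n$ satisfies $\|\T\|_{\eps w}<\infty$, so there
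is $Y\in\F$ that contains only finitely many of its members. Any given set
belongs to only finitely many $\T_n$, because $\|\T_n\|_{\eps w}\to0$. Thus
for all large $n$ the set $Y$ contains no member of $\T_n$, and
consequently
$$\sum_{S\in\G_n,\ S\subseteq Y}g(S)e^{-(a-\delta)w(S)}<2^nm_n\leq2^{-n}.$$
Let $g'(S)=g(S)$ for $S\subseteq Y$ and $g'(S)=0$ otherwise. We have just
shown that $(g',a-\delta)$ satisfies (1). It satisfies (2) because for
$X\in\F$ we have $X\cap Y\in\F$, and so
$$\sum_{S\subseteq X}g'(S)=\sum_{S\subseteq X\cap Y}g(S)=\infty.$$

Since $\delta$ depends only on $\eps$, finitely many repetitions lead to a
pair $(g,a)$ with $a\leq0$. Then (1) gives $\sum_Sg(S)<\infty$, which
contradicts (2).
\end{proof}

Next we show that the condition on the weight cannot be weakened. The
finite set systems below are of the kind used in constructions of
pathological submeasures, see \cite{HC}.

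\begin{theorem}\label{negative}
Suppose that $\sum\{w(i):w(i)<c\}=\infty$ for every $c>0$. Then there is an
$F_\sigma$ filter that has property $B(w)$ but not $B(w/48)$.
\end{theorem}

\begin{proof}
For $n\geq1$ let $k_n=8^{2^n}$ and $\lambda_n=6\log k_n$. Observe that
$$\lambda_1+\dots+\lambda_n\leq2\lambda_n\qquad\text{and}\qquad
\sum_n\frac2{\lambda_n}\leq1.$$
Let $N_n$ be a set divided into $k_n$ groups of size $2n$. Let $\nu_n$ be
the product measure on $\Pw(N_n)$ that selects each point with probability
$1/(2n)$.

Choose pairwise disjoint finite sets $\Omega_{n,y}\subseteq\omega$, for
$n\geq1$ and $y\subseteq N_n$, such that
$$\lambda_n\nu_n(\{y\})\leq w(\Omega_{n,y})\leq2\lambda_n\nu_n(\{y\}).$$
To build $\Omega_{n,y}$, collect unused points of weight less than
$\lambda_n\nu_n(\{y\})$ until the lower bound is reached. The assumption on
$w$ guarantees that this happens.

For $D\subseteq N_n$ put
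$$X_{n,D}=\bigcup\{\Omega_{n,y}:y\not\subseteq D\}.$$
For $r\geq1$ let $C_r$ be the closed set
$$C_r=\{X:\forall n\geq r\ \exists D\subseteq N_n\
(|D|\leq rk_n\ \&\ X_{n,D}\subseteq X)\},$$
and let $\F=\bigcup_rC_r$. Since
$X_{n,D\cup D'}\subseteq X_{n,D}\cap X_{n,D'}$, the intersection of a
member of $C_r$ with a member of $C_{r'}$ lies in $C_{r+r'}$. If $n\geq r$
and $|D|\leq rk_n$ then $D\neq N_n$, so $X_{n,D}\neq\emptyset$. Cofinite
sets clearly belong to $\F$. Thus $\F$ is an $F_\sigma$ filter.

We check that $\F$ has $B(w)$. For an $n$-element set $J$ contained in one
of the groups of $N_n$ let
$$T_{n,J}=\bigcup\{\Omega_{n,y}:y\cap J\neq\emptyset\}.$$
Then
$$w(T_{n,J})\geq\lambda_n\Bigl(1-\bigl(1-\tfrac1{2n}\bigr)^n\Bigr)
\geq\frac{\lambda_n}3=2\log k_n.$$
There are at most $4^nk_n$ choices of $J$, so
$\sum_{n,J}e^{-w(T_{n,J})}\leq\sum_n4^n/k_n<\infty$. If $|D|\leq nk_n$,
some group has at most $n$ points in $D$. This group contains a set $J$
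disjoint from $D$, and then $T_{n,J}\subseteq X_{n,D}$. So each member of
$\F$ contains some $T_{n,J}$ for every large $n$.

Now let $\G$ be any family with $C=\|\G\|_{w/48}<\infty$. Note that
\begin{equation}\label{count}
|\{S\in\G:w(S)\leq u\}|\leq Ce^{u/48}\qquad\text{for every }u.
\end{equation}
We will find $X\in\F\setminus\langle\G\rangle$. It will be a subset of
$\bigcup_{n,y}\Omega_{n,y}$, so we may assume that all members of $\G$ are
subsets of this union as well.

For $S\in\G$ let
$$S[n]=\{y\subseteq N_n:S\cap\Omega_{n,y}\neq\emptyset\}.$$
Then $w(S)\leq\sum_n2\lambda_n\nu_n(S[n])$. Let $n(S)$ be the largest $n$
with $\nu_n(S[n])\geq\lambda_n^{-2}$, or $0$ if there is none. If $n(S)=0$
then $w(S)\leq1$, and if $n(S)=n\geq1$ then $w(S)\leq4\lambda_n+1$. By
\eqref{count} each family $\G_n=\{S\in\G:n(S)=n\}$ is finite, and
$$|\G_n|\leq2C\sqrt{k_n}\qquad\text{for }n\geq1.$$

Fix $n\geq1$. For $S\in\G_n$ the family
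$$A_S=\{D\subseteq N_n:\exists y\in S[n]\ \ y\subseteq D\}$$
is closed under supersets and contains $S[n]$. By Theorem \ref{harris}, for
all large $n$,
$$\nu_n\Bigl(\bigcap_{S\in\G_n}A_S\Bigr)\geq
\lambda_n^{-4C\sqrt{k_n}}>e^{-k_n}.$$
On the other hand, Markov's inequality applied to $2^{|D|}$ gives
$$\nu_n\{D:|D|>3k_n\}\leq8^{-k_n}\bigl(1+\tfrac1{2n}\bigr)^{2nk_n}
\leq(e/8)^{k_n}<e^{-k_n}.$$
So for large $n$ we can choose $D_n\in\bigcap_{S\in\G_n}A_S$ with
$|D_n|\leq3k_n$. For the remaining $n$ let $D_n=\emptyset$.

The set $X=\bigcup_nX_{n,D_n}$ belongs to $C_3$. If $n$ is large and
$S\in\G_n$, then $S$ meets some $\Omega_{n,y}$ with $y\subseteq D_n$, and
this set is disjoint from $X$. Hence $X$ contains only finitely many
members of $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\rightarrow(2)$ Let $E=\{i:w(i)\geq c\}$, and suppose that $\G$
witnesses $B(w)$ for a filter $\F$. By Lemma \ref{light} we may assume that
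$\G\subseteq\Pw(E)$. Apply Theorem \ref{positive} to the weight $w/c$, with
$a=c$ and with $g$ the characteristic function of $\G$.

$(2)\rightarrow(3)$ is trivial, and $(3)\rightarrow(1)$ follows from
Theorem \ref{negative}.

A constant weight satisfies (1), and all constant weights are multiples of
each other. This gives the last assertion.
\end{proof}

\begin{theorem}\label{equiv}
For a filter $\F$ the following are equivalent:
\begin{enumerate}
\item $\F$ has $B_p$ for some $0<p<1$,
\item $\F$ has $B_p$ for all $0<p<1$,
\item for every $0<p<1$ there are consecutive intervals $I_n$ and families
$\G_n\subseteq\Pw(I_n)$ with $\sum_n\sum_{S\in\G_n}p^{|S|}<\infty$ such
that every $X\in\F$ contains a member of $\G_n$ for infinitely many $n$,
\item there is a series $f(x)=\sum_Sg(S)\prod_{i\in S}x(i)$, indexed by the
finite sets and with coefficients $g(S)\in[0,\infty)$, that is
$\mu_p$-integrable for some $0<p<1$ and is infinite at every point of $\F$.
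\end{enumerate}
\end{theorem}
\begin{proof}
For $(1)\rightarrow(4)$ let $g$ be the characteristic function of a witness
for $B_p$. Since $\int f\,d\mu_p=\sum_Sg(S)p^{|S|}$, the implication
$(4)\rightarrow(2)$ is Theorem \ref{positive} with $w=1$ and
$a=\log(1/p)$. Lemma \ref{intervals} gives $(2)\rightarrow(3)$, and for
$(3)\rightarrow(1)$ take $\G=\bigcup_n\G_n$.
\end{proof}

\section{Explicitly small filters versus null filters}

Every Borel filter is null. We show that it need not be explicitly small.
The construction iterates the idea behind the intersecting spread families
of \cite{ALWZ}, whose members meet because each contains both a whole block
and a transversal of the blocks.

\begin{theorem}\label{borel}
There is an $F_\sigma$ filter that fails $B_p$ for every $0<p<1$.
\end{theorem}

\begin{proof}
Let $s_0=1$, and for $l\geq1$ let $b_l=2^{(l+1)s_{l-1}}$ and
$s_l=b_ls_{l-1}$. Partition $\omega$ into sets $\Omega_n$, $n\geq1$, with
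$|\Omega_n|=s_n$. Call $\Omega_n$ a block of level $n$. For
$l=n,\dots,1$ divide each block of level $l$ into $b_l$ blocks of level
$l-1$, each of size $s_{l-1}$.

A {\em selector of level $l$} in $\Omega_n$ is a union of blocks of level
$l-1$, one taken from each block of level $l$. Let $\Y_n$ consist of the
sets $Y_1\cup\dots\cup Y_n$, where $Y_l$ is a selector of level $l$ in
$\Omega_n$.

Any $n$ members $Y^1,\dots,Y^n$ of $\Y_n$ have a common point. Indeed,
$Y^n$ contains a block of level $n-1$. Inside this block $Y^{n-1}$ contains
a block of level $n-2$, and continuing in this way we reach a point of
$Y^1$. Therefore
$$\F=\{X:\exists r\geq1\ \forall n\geq r\ \exists Y^1,\dots,Y^r\in\Y_n\ \
Y^1\cap\dots\cap Y^r\subseteq X\}$$
is an $F_\sigma$ filter.

Choose the selectors $Y_1,\dots,Y_n$ in $\Omega_n$ independently and
uniformly. A subset $S$ of a selector of level $l$ meets at least
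$|S|/s_{l-1}$ blocks of level $l$. So for every $S\subseteq\Omega_n$,
$$\Prob(S\subseteq Y_l)\leq b_l^{-|S|/s_{l-1}}=2^{-(l+1)|S|}.$$
Summing over all ways of distributing the points of $S$ among the levels,
we get
$$\Prob(S\subseteq Y_1\cup\dots\cup Y_n)\leq
\Bigl(\sum_{l=1}^n2^{-(l+1)}\Bigr)^{|S|}\leq2^{-|S|}.$$

Make these choices independently for all $n$, and let $Y$ be the union of
all the chosen selectors. Then $Y\in\F$ always, and
$\Prob(S\subseteq Y)\leq2^{-|S|}$ for every finite $S\subseteq\omega$. If
$\sum_{S\in\G}2^{-|S|}<\infty$, then by the Borel--Cantelli lemma
$Y\notin\langle\G\rangle$ with probability one. Thus $\F$ fails $B_{1/2}$,
and by Theorem \ref{main} it fails $B_p$ for every $p$.
\end{proof}

\end{document}
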